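\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rrule}{Reduction Rule}
\newcommand{\Ot}{\widetilde O}
\newcommand{\CTVD}{\textsc{Cliques or Trees Vertex Deletion}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}

\title{Subquadratic Vertex Kernels for Cliques or Trees Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CTVD{} asks whether deleting at most $k$ vertices of a graph can leave only components that are cliques or trees.
Kumabe (ISAAC, 2025) gave a kernel with $O(k^2)$ vertices for this problem, after earlier bounds of $O(k^5)$ and $O(k^4)$.

We break the quadratic bound.
Up to polylogarithmic factors, we obtain a deterministic kernel with $k^{5/3}$ vertices, and a randomized kernel with one-sided error and $k^{28/17}$ vertices, where $28/17<1.648$.
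Both bounds hold for \FVS{} as well.

We also settle the exponent of the total kernel size.
The problem has a deterministic kernel with $O(k^2)$ edges, and none with $O(k^{2-\varepsilon})$ edges unless $\mathsf{NP}=\mathsf{coNP}$.
\end{abstract}

\section{Introduction}

How small can an instance of a vertex deletion problem be made in polynomial time, when only $k$ vertices may be deleted?
For \textsc{Cluster Vertex Deletion}, where the remaining components must be cliques, $O(k)$ vertices suffice~\cite{BBTW}.
For \FVS, where they must be trees, the classical bound is $O(k^2)$ vertices and edges~\cite{Iwata,Thomasse}.
The framework of \emph{deletion to scattered graph classes}~\cite{JKMR,JMR} lets each remaining component choose its own class.
Applied to these two problems, it gives the subject of this paper.

\begin{quote}
\CTVD: The input is a graph $G$ and an integer $k\ge 1$.
Decide whether some set $X$ of at most $k$ vertices leaves only cliques and trees as the components of $G-X$.
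\end{quote}

A \emph{kernel} is a polynomial-time algorithm that returns an equivalent instance of the same problem, of size bounded in terms of $k$.
The first polynomial kernel for this problem, by Jacob, Majumdar and Zehavi~\cite{JMZ}, has $O(k^5)$ vertices.
Tsur~\cite{Tsur} lowered the bound to $O(k^4)$, and Kumabe~\cite{Kumabe} to $O(k^2)$.
We show that the exponent can be taken below two.
Throughout, $\Ot$ hides factors polylogarithmic in $k$.

\begin{theorem}\label{thm:main}
\CTVD{} has
\begin{itemize}
\item[(a)] a deterministic kernel with $\Ot(k^{5/3})$ vertices, and
\item[(b)] a randomized kernel with $\Ot(k^{28/17})$ vertices, which always maps $\mathsf{no}$-instances to $\mathsf{no}$-instances and maps each $\mathsf{yes}$-instance to a $\mathsf{yes}$-instance with probability at least $9/10$.
\end{itemize}
Both kernels output simple graphs.
\end{theorem}

Our second contribution concerns the number of edges.
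The kernel of~\cite{Kumabe} can have $\Omega(k^3)$ edges: none of its rules applies to $k$ disjoint copies of $K_k$ with one pendant vertex each.
We obtain the optimal exponent.

\begin{theorem}\label{thm:edges}
\CTVD{} has a deterministic kernel with $O(k^2)$ vertices and $O(k^2)$ edges that does not increase the parameter.
Unless $\mathsf{NP}=\mathsf{coNP}$, it has no deterministic kernel with $O(k^{2-\varepsilon})$ edges for any $\varepsilon>0$.
\end{theorem}

The kernels of Theorem~\ref{thm:main} re-encode the output of Theorem~\ref{thm:edges}.
They may increase both the parameter and the number of edges.
The same encoding gives the following.

\begin{corollary}\label{cor:fvs}
Theorem~\ref{thm:main} also holds for \FVS.
\end{corollary}

We do not determine the optimal number of vertices.
Theorem~\ref{thm:edges} excludes only deterministic kernels with $O(k^{1-\varepsilon})$ vertices, and we leave open whether $\Ot(k)$ vertices suffice.

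\subsection{Related Work}

Jacob, Majumdar and Raman~\cite{JMR} gave an $O^*(4^k)$-time algorithm and a $4$-approximation for our problem, and Tsur~\cite{Tsur} gave faster exact algorithms.
A polynomial kernel is also known when cliques are replaced by proper interval graphs~\cite{JKM}.
The lower bound in Theorem~\ref{thm:edges} is a direct consequence of the one for \textsc{Vertex Cover}.
That bound is due to Dell and van Melkebeek~\cite{DvM}, and Fomin and Golovach~\cite{FG} proved it under $\mathsf{NP}\ne\mathsf{coNP}$.

We take the plan of encoding a solution by few Boolean variables, and then reducing back, from Sheng and Xiao~\cite{SX}.
For \textsc{$d$-Hitting Set} with $d\ge3$, they obtain a randomized kernel with $\Ot(k)$ elements and a deterministic one with $\Ot(k^{7/4})$ elements.
Their target problem can express any number of clauses with three literals without new elements.
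In our reduction each such clause costs vertices, and only clauses with two literals are free.

A very recent preprint~\cite{FVS26} announces subquadratic vertex kernels for \FVS.
Its full text was not available to us.
We therefore do not compare exponents or methods with it, and we claim no priority for Corollary~\ref{cor:fvs}.

\subsection{Technical Overview}

\subsubsection{Overview of Theorem~\ref{thm:main}}

The proof of Theorem~\ref{thm:edges} leaves a graph with $O(k^2)$ edges and a set $S$ of $O(k)$ vertices whose removal leaves a forest.
An instance with $\Ot(M)$ vertices can simulate a nondeterministic computation of length $M$, together with any number of binary clauses on the guessed bits.
For $M\ll k^2$ this computation cannot read the graph.
The clauses, however, can force it to receive true copies of the few portions that it selects.

We cut the forest at $O(k^2/\sigma)$ vertices into \emph{pieces} of size at most $\sigma$.
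Let $Y\subseteq S$ be the vertices that survive a solution.
Only $O(k)$ pieces have two edges to $Y$, and we can afford to read them.
The difficulty is to certify that none has been left out.
The direct constraint, ``if $u$ and $v$ survive then this piece is read'', has three literals.

For part~(a) we split the adjacency list of each $u\in S$ into chunks of length $\sigma$, with one variable per chunk.
A chunk stands for both $u$ and the piece, so the constraint becomes binary.
We read $O(k\sigma)$ chunks, for a total cost of $k^2/\sigma+k\sigma^2$.
This is $O(k^{5/3})$ at $\sigma=k^{1/3}$.

For part~(b) we take larger pieces.
A vertex of $Y$ that meets few relevant pieces reports them through a hash table.
Pairs of the remaining, \emph{heavy}, vertices are checked by double counting, which needs all their codegrees.
These are cheap to read if the heavy vertices are covered by a few sets from a short list fixed in advance.
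The key point is that \emph{every} piece adjacent to two given heavy vertices is relevant.
If such pieces overlap a lot, we merge them beforehand into a block that is reported as one item.
Otherwise their union contains many heavy vertices, and sampling such unions gives the list.

\subsubsection{Overview of Theorem~\ref{thm:edges}}

Given an approximate solution, we reduce the cliques outside it to $O(k)$ vertices in total.
Following Bessy et al.~\cite{BBTW}, we maintain a shrinking pool of clique vertices.
We use a linear program where they use rainbow matchings.
For the edges into the forest we use Thomass\'e's rule~\cite{Thomasse}, which Kumabe~\cite{Kumabe} showed to be applicable to vertices that cannot lie in a clique component.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the known results that we use.
Theorem~\ref{thm:edges} is proved in Section~\ref{sec:edges}.
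Section~\ref{sec:vertices} builds on it to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:fvs}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{Kumabe}, graphs have no loops but may have parallel edges.
Two parallel edges form a cycle, and a clique has exactly one edge between any two of its vertices.
Multiplicities above two never matter, so we cap them at two.

A graph is \emph{valid} if each of its components is a clique or a tree.
Induced subgraphs of valid graphs are valid.
A clique component is \emph{proper} if it has at least three vertices.
We keep $k$ for the parameter of the original input and write $k'\le k$ for the current budget.
A \emph{solution} is a set $X$ with $|X|\le k'$ such that $G-X$ is valid.
If the budget becomes negative, we answer $\mathsf{no}$.
A \emph{word} has $O(\log k)$ bits, and all tables below have size polynomial in $k$.

\begin{lemma}[\cite{JMR,Kumabe}]\label{lem:start}
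In polynomial time one can either decide the input, or compute an equivalent instance $(G,k')$ with $k'\le k$ and $O(k^2)$ vertices, together with a set $S_0$ of at most $6k$ vertices such that $G-S_0$ is valid.
\end{lemma}

The instance is the kernel of~\cite[Theorem~1]{Kumabe}.
For $S_0$, take the ends of a maximal matching of double edges, and add a $4$-approximate solution~\cite{JMR} of the remaining simple graph.
If this gives more than $6k$ vertices, the answer is $\mathsf{no}$.

We also need explicit dispersers.

\begin{lemma}[Ta-Shma, Umans and Zuckerman~\cite{TUZ}]\label{lem:disperser}
There is a constant $c$ with the following property.
Given $n\ge4$ and a power of two $q\le n$, one can construct in time polynomial in $n$ a bipartite graph with $n$ left vertices, left degree at most $\log^c n$, and at least $q/\log^c n$ right vertices, in which any $q$ left vertices are together adjacent to at least half of the right side.
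\end{lemma}

The right side then has at most $2q\log^c n$ vertices.
Finally, we use the quasilinear form of the Cook--Levin theorem.

\begin{lemma}[see~\cite{GS}]\label{lem:ram}
Fix a word-RAM program.
Given $M$, tables of at most $M$ words, and at most $M$ input variables, one can construct in polynomial time a $3$-CNF formula of size $\Ot(M)$ such that an input extends to a satisfying assignment if and only if the program accepts it within $M$ steps.
\end{lemma}

The formula describes the trace of the computation and checks each step by a small circuit.
It checks the memory by sorting all accesses by address and time with a sorting network~\cite{Batcher}.

\section{Kernel with Quadratically Many Edges}\label{sec:edges}

We start from the instance $(G,k')$ and the set $S_0$ of Lemma~\ref{lem:start}.

\subsection{Bounding the Number of Clique Vertices}

We maintain a set $T\subseteq S_0$, initially $S_0$, and a \emph{pool} $\Pi$, initially the union of the proper cliques of $G-S_0$.
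The components of $G[\Pi]$ are the \emph{pool cliques}.
For a pool clique $C$, let $\partial C$ be the set of vertices outside $C\cup T$ with a neighbor in $C$.
An \emph{obstacle} for $s\in S_0$ is a set $O\subseteq\Pi$ with $|O|\le3$ such that $G[O\cup\{s\}]$ is not valid.

Consider the following system, with a variable $z_{s,O}\ge0$ for each $s\in T$ and each obstacle $O$ for $s$:
\begin{equation}\label{eq:lp}
\sum_{O}z_{s,O}\ge1\quad(s\in T),\qquad
\sum_{s}\sum_{O\ni v}z_{s,O}\le\tfrac12\quad(v\in\Pi).
\end{equation}

\begin{lemma}\label{lem:lp}
If \eqref{eq:lp} is infeasible, one can find in polynomial time a nonempty $T'\subseteq T$ and a set $B'\subseteq\Pi$ with $|B'|<6|T'|$ that meets every obstacle for every vertex of $T'$.
\end{lemma}
\begin{proof}
Linear programming duality gives numbers $\lambda_s,\mu_v\ge0$ with $\sum_v\mu_v<2\sum_s\lambda_s$ and $\sum_{v\in O}\mu_v\ge\lambda_s$ for every obstacle $O$ for $s$.
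For $\theta>0$, let $T_\theta=\{s:\lambda_s\ge\theta\}$ and $B_\theta=\{v:\mu_v\ge\theta/3\}$.
Then $B_\theta$ meets all obstacles for vertices of $T_\theta$, and
\[
\int_0^\infty|B_\theta|\,d\theta=3\sum_v\mu_v<6\sum_s\lambda_s=6\int_0^\infty|T_\theta|\,d\theta .
\]
So one of the polynomially many pairs $(T_\theta,B_\theta)$ is as required.
\end{proof}

We repeat the following steps.
They change $T$ and $\Pi$, but not the graph.
\begin{enumerate}
\item Remove from $\Pi$ every pool clique with at most two vertices.
\item Remove from $\Pi$ every pool clique $C$ with $|C|<2|\partial C|+2$.
\item If \eqref{eq:lp} is feasible, stop. Otherwise apply Lemma~\ref{lem:lp}, remove $T'$ from $T$, and remove $B'$ from $\Pi$.
\end{enumerate}
The process stops because $T$ shrinks.
Let $B$ be the union of all the sets $B'$, so $|B|\le6|S_0|$.

\begin{lemma}\label{lem:twins}
After each execution of Step~1, every pool clique $C$ satisfies $\partial C\subseteq S_0\cup B$.
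Each vertex of $\partial C$ has exactly one edge to every vertex of $C$ and no other neighbor in $\Pi$.
\end{lemma}
\begin{proof}
A vertex of $\partial C\setminus S_0$ comes from the same clique of $G-S_0$ as $C$.
It therefore lies in $B$ and has the stated property.
A vertex $s\in S_0\setminus T$ has no obstacle, since the pool only shrinks.
Thus $s$ has no double edge to the pool.
If $s$ had a neighbor and a non-neighbor in $C$, these would form an obstacle with any third vertex of $C$.
If $s$ were adjacent to all of $C$ and to another pool vertex, that vertex would form an obstacle with any two vertices of $C$.
\end{proof}

When the process stops, we apply the following rule once.

\begin{rrule}\label{rr:cliques}
Delete $T$ and decrease $k'$ by $|T|$.
Delete every pool clique $C$ with $\partial C=\emptyset$.
From every other pool clique $C$, delete vertices until $2|\partial C|+2$ remain.
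\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:cliques} is safe.
\end{lemma}
\begin{proof}
Let $X$ be a solution of $G$, and let $\mathcal D$ consist of the pool cliques with at most two vertices outside $X$.
Put
\[
X'=(X\setminus\Pi)\cup T\cup\bigcup_{C\in\mathcal D}\partial C.
\]
The set $X\cap\Pi$ meets every obstacle for a vertex of $T\setminus X$, so \eqref{eq:lp} gives $|T\setminus X|\le|X\cap\Pi|/2$.
For $C\in\mathcal D$, Step~2 gives $|\partial C|\le(|C|-2)/2\le|X\cap C|/2$.
Hence $|X'|\le|X|$.

The graph $G-X'$ arises from the valid graph $G-(X\cup X')$ by restoring $X\cap\Pi$.
Each $C\in\mathcal D$ becomes a component on its own.
Every other pool clique has three surviving vertices, so these lie in a clique component.
By Lemma~\ref{lem:twins}, the restored vertices are their twins and only enlarge that clique.
Thus $X'$ is a solution that contains $T$ and avoids $\Pi$, and $X'\setminus T$ solves the reduced instance.

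Conversely, take a solution of the reduced instance.
There $|C|\ge2|\partial C|+2$ still holds, so the same exchange, with $T=\emptyset$, makes the solution avoid the pool.
Each shrunken clique then lies in a clique component, and its deleted twins can be restored.
The cliques with $\partial C=\emptyset$ are components of $G-T$.
Adding $T$ therefore gives a solution of $G$.
\end{proof}

Let $S$ consist of $S_0\setminus T$ and all remaining vertices of the proper cliques of $G-S_0$.
In the reduced graph, $F:=G-S$ is a forest.

\begin{lemma}
We have $|S|\le47|S_0|$.
\end{lemma}
\begin{proof}
Each clique removed in Step~1 has lost a vertex to $B$, so that step removes at most $2|B|$ vertices from the pool in total.
A clique removed in Step~2, or shrunk by the rule, contributes at most $4|\partial C|$ vertices to $S$, with $\partial C$ taken at that moment.
By Lemma~\ref{lem:twins}, and because the pool only shrinks, these sets $\partial C$ are disjoint subsets of $S_0\cup B$.
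Therefore $|S|\le|S_0|+3|B|+4(|S_0|+|B|)\le47|S_0|$.
\end{proof}

\subsection{Bounding the Number of Edges into the Forest}

We process, once each, the vertices $u\in S$ with at least $2k+4$ neighbors in $F$.
The argument is that of~\cite{Kumabe,Thomasse}, in the form that we need.

Such a vertex has $k+2$ pairwise nonadjacent neighbors.
Every solution therefore deletes $u$ or leaves it in a tree component.
It is thus safe to attach $k+2$ new pendant vertices to $u$, which we add to $F$.
They preserve this property when we later remove other edges at $u$.

Root the trees of $F$.
Repeatedly pick a deepest vertex whose remaining subtree receives at least two edges from $u$, put it in a set $B_u$, and set that subtree aside.
Each of these subtrees forms a cycle with $u$.
If $|B_u|>k$, then $u$ belongs to every solution, so we delete $u$ and decrease $k'$ by one.

Suppose that $|B_u|\le k$.
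Every component of $F-B_u$ receives at most one edge from $u$.
Let $\mathcal T$ be the components that receive one, other than the new pendant vertices, and let $Z=(B_u\cup S)\setminus\{u\}$.
Form a bipartite graph between $\mathcal T$ and two copies of $Z$ according to adjacency in $G$, and take a maximum matching.
Let $\mathcal T'$ consist of the unmatched trees and all trees reachable from them by alternating paths.
Let $Z'$ be the set of neighbors of $\mathcal T'$ in $Z$.
By maximality, both copies of every $z\in Z'$ are matched into $\mathcal T'$.
Moreover, $|\mathcal T\setminus\mathcal T'|\le2|Z|$.

\begin{rrule}\label{rr:forest}
Delete the edges from $u$ to the trees of $\mathcal T'$, and give $uz$ multiplicity two for every $z\in Z'$.
\end{rrule}

\begin{lemma}
Reduction Rule~\ref{rr:forest} is safe.
\end{lemma}
\begin{proof}
Only edges at $u$ change, so it suffices to consider solutions $X$ with $u\notin X$.
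In both graphs, $u$ then lies in a tree component.

In the old graph, the matching gives $|Z'|$ cycles that share only $u$ and lie in $\{u\}\cup Z'\cup V(\mathcal T')$.
A solution $X$ meets all of them, so $(X\setminus V(\mathcal T'))\cup Z'$ is no larger than $X$.
Deleting this set from the new graph leaves the trees of $\mathcal T'$ as components, together with an induced subgraph of $G-X$.

In the new graph, a solution $X$ contains $Z'$.
Each restored edge that survives $X$ attaches a separate tree component to the tree containing $u$.
So $X$ is a solution of the old graph.
\end{proof}

\begin{lemma}\label{lem:prepared}
The resulting instance has $O(k^2)$ vertices and edges, and $S$ is a set of $O(k)$ vertices such that $G-S$ is a forest.
\end{lemma}
\begin{proof}
A processed vertex $u$ has at most $2|B_u|+2|Z|+k+2=O(k)$ edges to $F$, and an unprocessed one has fewer than $4k+8$.
Processing other vertices adds no edges between $u$ and $F$.
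The forest has $O(k^2)$ vertices, including all new pendant vertices, and $G[S]$ has $O(k^2)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Lemma~\ref{lem:prepared} gives the kernel.
For the lower bound, replace each edge $uv$ of a \textsc{Vertex Cover} instance by two paths of length two from $u$ to $v$.
Deleting a vertex cover leaves a forest.
Conversely, a solution meets each of these induced $4$-cycles, and a new vertex in it can be traded for $u$.
So the answer and the parameter are preserved.
After dropping isolated vertices, a kernel with $O(k^{2-\varepsilon})$ edges would compress \textsc{Vertex Cover} to $O(k^{2-\varepsilon}\log k)$ bits.
By~\cite{FG}, a deterministic compression to $O(k^{2-\delta})$ bits with $\delta>0$ implies $\mathsf{NP}=\mathsf{coNP}$.
\end{proof}

\section{Kernels with Subquadratically Many Vertices}\label{sec:vertices}

\subsection{Modules and Verifiers}

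A \emph{module} consists of Boolean variables, a set of \emph{binary clauses} (disjunctions of two literals on distinct variables), and a word-RAM procedure with fixed tables.
The procedure reads an assignment, and either rejects it or produces an output.
An assignment \emph{passes} if it satisfies the clauses and is not rejected.
The \emph{size} of a module is the sum of its number of variables, its table size and its time bound.
The clauses do not count towards the size, and the procedure cannot read them.
Sizes add up when modules are combined.
Any bit that the procedure computes can be used in clauses: we make it a variable and let the procedure check its value.

A \emph{verifier} is a module together with a simple graph $J$ on some of its variables.
It is \emph{satisfiable} if some passing assignment makes the true vertices of $J$ induce a disjoint union of cliques.

\begin{lemma}\label{lem:back}
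A verifier of size $M$ can be turned in polynomial time into an instance of \CTVD{} on a simple graph with $\Ot(M)$ vertices, which is a $\mathsf{yes}$-instance if and only if the verifier is satisfiable.
If $J$ has no vertices, the same instance works for \FVS.
\end{lemma}
\begin{proof}
Replace the procedure by a $3$-CNF formula using Lemma~\ref{lem:ram}.
Create a \emph{group} of two \emph{options} for each variable, one per truth value.
Create a group for each clause of the $3$-CNF formula, with one option per literal.
An option of a clause \emph{conflicts} with the truth value that falsifies its literal.
Two truth values conflict if together they falsify a binary clause.
An assignment passes exactly when it extends to a conflict-free choice of one option per group.

Represent each option by a path on seven vertices.
Join two paths completely if their options conflict or lie in the same group.
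For each $v\in V(J)$, add a gadget consisting of a clique $C_v$ on seven vertices, a path $P_v$ on seven vertices completely joined to $C_v$, and one pendant vertex at each vertex of $P_v$.
Join $P_v$ completely to the option ``$v$ is true''.
Join $C_v$ completely to $C_w$ for every $vw\in E(J)$.
Set the budget so that at least $7g+14|V(J)|$ vertices must survive, where $g$ is the number of groups.

If the verifier is satisfiable, keep the chosen options and all pendant vertices.
Keep $C_v$ if $v$ is true and $P_v$ otherwise.
The result is valid, and it is a forest if $J$ has no vertices.

Conversely, consider a valid induced subgraph.
If it meets two options of a group, then its part in that group is connected.
That part is a clique on at most six vertices or a star on at most five.
So a group contributes at most seven vertices, and equality means exactly one whole option.

Suppose that $j$ vertices of $C_v$ and $p$ vertices of $P_v$ survive.
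If $j=0$ or $p=0$, the gadget contributes at most $j+p+7$.
Otherwise these $j+p$ vertices lie in one component.
If that component is a clique, the pendant vertices at the $p$ survivors are deleted, and the gadget contributes at most $j+7$.
If it is a tree, then $j=1$ and $p\le4$, and the gadget contributes at most $12$.
So a gadget contributes at most $14$, and equality means that all of $C_v$ or all of $P_v$ survives.

A solution attains all these bounds.
Two completely joined paths contain an induced $4$-cycle.
Hence the surviving options are conflict-free, and $C_v$ survives whenever $v$ is true.
An induced path $u,v,w$ on true vertices of $J$ would leave $C_u\cup C_v\cup C_w$, which is not valid.
Thus the verifier is satisfiable.
Since forests are valid, this direction applies to feedback vertex sets too.
\end{proof}

The next lemma lets a procedure read a few records of a table that is too large to store.

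\begin{lemma}\label{lem:lookup}
Given $n$ records of at most $\ell$ words each and a capacity $t$, one can construct a module of size $\Ot(n+t\ell)$ with the following properties.
Every passing assignment outputs a set $I$ of at most $t$ indices together with their true records.
Every set $I$ of at most $t$ indices is output by some passing assignment.
\end{lemma}
\begin{proof}
We may assume that $t\le n$ and $n\ge4$.
For each power of two $q\le t$, take polylogarithmically many copies of the graph of Lemma~\ref{lem:disperser}, so that any $q$ indices have at least $2q$ neighbors in these copies.
All copies share the left side and have disjoint right sides.
Their union has $\Ot(n)$ edges and $\Ot(t)$ right vertices, which we call slots.
By Hall's theorem, any set of at most $t$ indices can be matched into the slots.

Give each slot $\ell$ words of variables, and give each edge $ij$ a variable $a_{ij}$.
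With one binary clause per bit, require that if $a_{ij}$ is true, then slot $j$ holds record $i$.
The procedure lets $I$ be the set of indices $i$ with some true $a_{ij}$.
It rejects if $|I|>t$, and otherwise reads the records from the slots.
\end{proof}

We say that the records in $I$ are \emph{loaded}.
We can also read an induced forest of a dense graph.

\begin{lemma}\label{lem:forest}
Let $H$ be a graph with $n$ nodes and any multiplicities, with a variable for each node saying whether it is \emph{on}.
One can construct a module of size $\Ot(n)$ with the following properties.
Every passing assignment outputs a supergraph, with at most $n$ edges, of the graph induced by the on nodes.
If the on nodes induce a forest, some passing assignment with these on nodes outputs exactly that forest.
\end{lemma}
\begin{proof}
Name an edge by its ends and a serial number.
Each on node $v$ guesses a level in $\mathbb Z_3$ and a name $\pi(v)$, possibly null.
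Let $d_{v,c}$ say that $v$ is on and has level $c$.
Let $q_{v,c,i,\beta}$ say that, in addition, bit $i$ of $\pi(v)$ is $\beta$.
For each edge $e$, both orders $u,v$ of its ends, and all $c$ and $i$, add the clauses
\[
\neg d_{u,c}\vee\neg d_{v,c}\qquad\text{and}\qquad\neg d_{u,c}\vee\neg q_{v,c+1,i,1-e_i},
\]
where $e_i$ is bit $i$ of the name of $e$.
The procedure outputs the distinct names $\pi(v)$ whose ends are both on.

Adjacent on nodes have different levels, so one level is the other plus one.
Hence every edge between on nodes is named by one of its ends.
If the on nodes induce a forest, root it, use depths modulo three as levels, and let $\pi(v)$ be the edge to the parent of $v$.
\end{proof}

\subsection{Listing Shared Pieces Deterministically}

In this subsection and the next, $U$ is a set of at most $K$ \emph{points}.
We are given a family of nonempty subsets of $U$, called \emph{pieces}, with repetitions allowed.
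Each piece has at most $\sigma$ points.
There are at most $K^2$ \emph{incidences}, that is, pairs $(u,P)$ with $u\in P$.

For $Y\subseteq U$, a piece is \emph{shared} if it contains at least two points of $Y$.
An incidence $(u,P)$ is \emph{active} if $u\in Y$ and $P$ is shared.
We call $Y$ \emph{sparse} if at most $K$ pieces are shared.
In that case at most $K\sigma$ incidences are active.

A \emph{lister} is a module with variables $y_u$ for $u\in U$, such that every passing assignment outputs exactly the shared pieces of $Y=\{u:y_u\text{ is true}\}$.
It \emph{handles} $Y$ if $Y$ arises from some passing assignment.

\begin{lemma}\label{lem:det}
Let $K=x^3$ and $\sigma=x$.
One can construct in polynomial time a lister of size $\Ot(x^5)$ that handles every sparse set.
\end{lemma}
\begin{proof}
Split the list of pieces containing each point into \emph{chunks} of at most $\sigma$ entries, using at most $K+K^2/\sigma$ chunks in total.
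Give each chunk $\Gamma$ a variable $f_\Gamma$.
If $\Gamma$ belongs to $u$, add the clause $y_v\to f_\Gamma$ for every $v\ne u$ that lies in a piece listed in $\Gamma$.
Apply Lemma~\ref{lem:lookup} to the chunks with capacity $K\sigma$.
The procedure checks that every chunk $\Gamma$ of a point of $Y$ with $f_\Gamma$ true is loaded.
It outputs the pieces that occur in loaded chunks of two different points of $Y$.

The clauses put every active incidence in a loaded chunk, so the output is correct.
For a sparse $Y$, make $f_\Gamma$ true for all chunks of points outside $Y$ and for the at most $K\sigma$ chunks with an active incidence.
Load the latter.
The size is $\Ot(K^2/\sigma+K\sigma^2)=\Ot(x^5)$.
\end{proof}

\subsection{Listing Shared Pieces with Randomness}

Throughout this subsection, $x\ge48$ is an integer and
\[
K=x^{17},\qquad \sigma=x^6,\qquad D=x^{11}.
\]
Our target size is $K^2/\sigma=KD=x^{28}$.

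A \emph{block} is a nonempty set of incidences that involves at most $x^4$ pieces, such that every involved piece has at least $x^5$ incidences in it and every involved point has at least $x$.
We extract disjoint blocks, independently of $Y$.
The incidences not in any extracted block are called \emph{residual}.

For every pair of distinct points, list the pieces that have residual incidences with both.
Cut this list into sets of exactly $x^4$ pieces, discarding fewer than $x^4$.
These sets are the \emph{seeds} of the pair, and seeds of different pairs are counted separately.
To \emph{peel} a seed, take all residual incidences of its pieces.
Repeatedly remove a point with fewer than $x$ remaining incidences, or a piece with fewer than $x^5$, together with those incidences.
If anything is left at the end, it is a block.
We then extract that block and recompute all seeds.

After polynomially many extractions, every seed peels completely.
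From now on, seeds and residual incidences refer to this final state.
The \emph{tag} of an incidence $(u,P)$ is the block that contains it, or $P$ if it is residual.

Fix a sparse set $Y$.
A block is \emph{active} if it contains an active incidence.
A point of $Y$ is \emph{heavy} if its active incidences have more than $D$ different tags, and \emph{light} otherwise.

\begin{lemma}\label{lem:blocks}
There are at most $x^{18}$ active blocks, and they involve at most $x^{22}$ pieces.
All but at most $4D$ heavy points have at least $D/2$ active residual incidences.
\end{lemma}
\begin{proof}
A piece is involved in at most $\sigma/x^5=x$ blocks, and at most $K$ pieces are shared.
This gives the first two bounds.

Suppose that an active block $B$ involves $t_B$ points of $Y$ and contains $a_B$ active incidences.
Those points have at least $xt_B$ incidences in $B$.
A piece that is not shared accounts for at most one of them, so $xt_B\le x^4+a_B$.
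Summing over the active blocks gives
\[
\sum_Bt_B\le x^{18}\cdot x^3+K\sigma/x\le2D^2 .
\]
Hence at most $4D$ points of $Y$ are involved in more than $D/2$ active blocks.
Every other heavy point has at least $D/2$ active residual incidences.
\end{proof}

To draw a \emph{container}, choose a uniformly random seed, choose $x^3$ of its pieces independently and uniformly, and take their union.
If there are no seeds, the container is empty.
A container has at most $x^9$ points.
The following lemma is the main step.

\begin{lemma}\label{lem:container}
Let $Y'\subseteq Y$ consist of at least $8D$ points, each with at least $D/2$ active residual incidences.
With probability at least $x^{-13}/8$, a container includes at least $|Y'|/(128x^3)$ points of $Y'$.
\end{lemma}
\begin{proof}
For a shared piece $P$, let $\tau_P$ be its number of residual incidences with $Y'$.
Put
\begin{equation}\label{eq:a}
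a:=\frac1K\sum_P\tau_P\ \ge\ \frac{|Y'|}{2x^6}\ \ge\ 4x^5 .
\end{equation}
Call $P$ \emph{rich} if $\tau_P\ge a/2$.
Call a seed \emph{good} if at least a quarter of its pieces are rich.

We first count good seeds.
A \emph{triple} consists of a pair of points of $Y'$ and a piece that has residual incidences with both.
Such a piece is necessarily shared.
At most $K$ pieces are shared, so by convexity the number $L$ of triples satisfies
\[
L=\sum_P\binom{\tau_P}{2}\ge\frac{Ka(a-1)}2\ge\frac{Ka^2}3 .
\]
At most $Ka^2/8\le3L/8$ triples have a piece that is not rich.
By \eqref{eq:a}, the number of triples discarded when the seeds were formed is at most
\[
x^4|Y'|^2/2\le2x^{16}a^2\le6L/x\le L/8 .
\]
The seeds of pairs in $Y'$ thus hold at most $L$ triples, of which at least $L/2$ have a rich piece.
The seeds among them that are not good hold at most $L/4$ of the latter.
So there are at least $L/(4x^4)$ good seeds.
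The total number of seeds is at most $\sum_P\binom{|P|}2/x^4\le K^2\sigma/(2x^4)$, where the sum is over all pieces.
A random seed is therefore good with probability at least
\[
\frac{L}{2K^2\sigma}\ge\frac{a^2}{6K\sigma}\ge2x^{-13}.
\]

Now fix a good seed and consider its peeling.
Each incidence was removed either with its point or with its piece.
A piece took fewer than $x^5\le a/4$ incidences with it.
So for each rich piece $P$ of the seed, we can choose a set $A_P\subseteq P\cap Y'$ of $h:=\lceil a/4\rceil$ points whose incidences with $P$ were removed with the point.
Every point lies in fewer than $x$ of these sets.

Let $Z$ be the number of points covered by the sets $A_P$ of the sampled rich pieces.
A point that lies in $j<x$ of the sets is covered with probability
\[
1-(1-j/x^4)^{x^3}\ge1-e^{-j/x}\ge j/(2x).
\]
Hence $\mathbb E[Z]\ge(x^4/4)\,h/(2x)=x^3h/8$.
Since $Z\le x^3h$ always holds, we have $Z\ge x^3h/16$ with probability at least $1/16$.
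Finally, $x^3h/16\ge|Y'|/(128x^3)$ by \eqref{eq:a}.
\end{proof}

We now define two families of point sets, independently of $Y$.
Let $t_1=\lceil128x^3\ln K\rceil$.
The family $\mathcal F_1$ consists of $t_1$ batches of $x^{11}\lceil c\ln x\rceil$ sets, for a large constant $c$.
Each of these sets is the union of $x^2$ containers, and all containers are drawn independently.
The family $\mathcal F_2$ is a partition of $U$ into at most $x^{14}$ sets of size at most $x^3$.
Let $t_2=12D$.
For $i=1,2$, the family $\mathcal F_i$ has $\Ot(x^{14})$ members, and $t_i$ times the size of its largest member is also $\Ot(x^{14})$.

\begin{lemma}\label{lem:cover}
With probability at least $19/20$, the heavy points are covered by at most $t_1$ members of $\mathcal F_1$ and at most $t_2$ members of $\mathcal F_2$.
\end{lemma}
\begin{proof}
Start with the set $Y'$ of heavy points that have at least $D/2$ active residual incidences.
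From each batch in turn, select the member that covers the most points of $Y'$, and remove those points from $Y'$.
The current $Y'$ is independent of the current batch.
If $|Y'|\ge8D$, then by Lemma~\ref{lem:container} this step removes at least a $1/(128x^3)$ fraction of $Y'$, except with probability at most $x^{-c/8}$.
For large $c$, no step fails with probability at least $19/20$.
Then fewer than $8D$ points remain after $t_1$ steps.
Cover these, and the at most $4D$ exceptions of Lemma~\ref{lem:blocks}, by members of $\mathcal F_2$.
\end{proof}

\begin{lemma}\label{lem:rand}
One can construct in randomized polynomial time a lister of size $\Ot(x^{28})$ that handles any fixed sparse set with probability at least $9/10$.
\end{lemma}
\begin{proof}
The assignment specifies $Y$ and a subset $H\subseteq Y$, intended to be the heavy points.
Pack the pieces, with their names and point lists, into $O(x^{28})$ records of $O(x^6)$ words.
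Apply Lemma~\ref{lem:lookup} to them with capacity $2x^{22}$.
Every block has at least $x^6$ incidences, so there are at most $x^{28}$ blocks.
Give each block a record naming its at most $x^4$ pieces, and apply Lemma~\ref{lem:lookup} with capacity $x^{18}$.
The procedure outputs the loaded pieces that contain two points of $Y$.
Two tests ensure that no shared piece is missing.

\emph{Pieces with a point in $Y\setminus H$.}
We give each point a Bloom filter~\cite{Bloom} that stores prefixes of tags.
Name the tags by distinct strings of a common length $\ell=O(\log x)$.
Draw $r=O(\log x)$ independent functions $h_1,\dots,h_r$ from a universal family~\cite{CW} that maps strings of length at most $\ell$ to $\{1,\dots,2\ell D\}$.
Each function is described by $O(1)$ words.
Introduce variables $f_{u,i,j}$ for $u\in U$, $i\le r$ and $j\le2\ell D$.
For each incidence $(u,P)$, each $v\in P\setminus\{u\}$, each nonempty prefix $\alpha$ of the tag of $(u,P)$, and each $i$, add the clause
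\[
y_v\to f_{u,i,h_i(\alpha)} .
\]
A string $\alpha$ is \emph{marked at $u$} if $f_{u,i,h_i(\alpha)}$ is true for all $i$.
For each $u\in Y\setminus H$, the procedure finds the strings of length $\ell$ whose nonempty prefixes are all marked at $u$.
It extends prefixes one bit at a time, and rejects if more than $D$ survive at some length.
It checks that each string found names a loaded piece, or a loaded block whose pieces are all loaded.
The clauses force the tag of every active incidence at $u$ to be found.
So every shared piece that meets $Y\setminus H$ is loaded.
This test has size $\Ot(KD)$.

\emph{Pieces with two points in $H$.}
Let $w(u,v)$ be the number of pieces that contain both $u$ and $v$.
For each $i,j\in\{1,2\}$, form a table with one record per pair $(C,C')\in\mathcal F_i\times\mathcal F_j$.
The record lists $(u,v,w(u,v))$ for all $u\in C$ and $v\in C'$.
Apply Lemma~\ref{lem:lookup} with capacity $t_it_j$, which gives a module of size $\Ot(x^{28})$.
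The procedure rejects unless $|H|\le t_1x^{11}+t_2x^3$, the value $w(u,v)$ is loaded for every pair in $H$, and
\[
\sum_{\{u,v\}\in\binom H2}w(u,v)=\sum_{P\text{ loaded}}\binom{|P\cap H|}2 .
\]
The left side equals the sum of $\binom{|P\cap H|}2$ over all pieces.
Equality therefore holds exactly when all pieces with two points in $H$ are loaded.

Every shared piece falls under one of the two tests.
So the module is a lister for every outcome of the random choices, and its size is $\Ot(x^{28})$.

Now fix a sparse $Y$, and let $H$ be its set of heavy points.
Load the shared pieces, the active blocks, and the pieces of those blocks.
By Lemma~\ref{lem:blocks}, the capacities suffice.
By Lemma~\ref{lem:cover}, the second test can be passed with probability at least $19/20$.

For the first test, make all $f_{u,i,j}$ true when $u\notin Y\setminus H$.
For a light point $u$, make true only those that the clauses force.
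They come from the at most $\ell D$ prefixes of tags of active incidences at $u$.
By universality, any other string is marked at $u$ with probability at most $2^{-r}$.
Choose $r$ with $K2^{\ell+1-r}\le1/20$.
With probability at least $19/20$, no such string is marked at any light point, and the first test is passed.
\end{proof}

\subsection{Verifying a Solution}

Let $(G,k')$ and $S$ be as in Lemma~\ref{lem:prepared}, and let $F=G-S$.
Take $(K,\sigma)=(x^3,x)$ for part~(a) of Theorem~\ref{thm:main}, and $(K,\sigma)=(x^{17},x^6)$ for part~(b).
Here $x\ge48$ is the least integer with $K\ge k+4|S|$ and $K^2\ge|V(G)|+|E(G)|$.
Then $K=O(k)$.
Put $M=K^2/\sigma$, and note that $K\sigma\le M$.
We build a verifier of size $\Ot(M)$.

Give each vertex $v$ of $F$ the weight $1+d_G(v)$, and root the trees of $F$.
Repeatedly pick a deepest vertex whose remaining subtree has weight more than $\sigma$, put it in a set $A$, and set that subtree aside.
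Then $|A|=O(M)$, and each component of $F-A$ has weight at most $\sigma$.
We call these components \emph{pieces}, and we write $W=S\cup A$.

A piece is \emph{inner} if it has at least two neighbors in $A$.
An inner piece contains the parent of a vertex of $A$.
So there are at most $|A|$ inner pieces, and they have at most $2|A|$ edges to $A$.
Every other piece has at most one edge to $A$.

We group the pieces into \emph{parts}.
Each inner piece is a part.
For each $a\in A$, pack the other pieces adjacent to $a$ greedily into parts of weight at most $2\sigma$, all but one of weight at least $\sigma$.
Pack the pieces without a neighbor in $A$ in the same way.
This gives $O(M)$ parts.
The record of a part lists its pieces, their vertices, and all incident edges.
Apply Lemma~\ref{lem:lookup} to these records with capacity $K$.
The loaded parts are called \emph{open}, and the others \emph{closed}.

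A \emph{guess} consists of the open parts, two disjoint sets $X$ and $Q$ of vertices from $W$ and the open parts, and a partition of $Q$ into \emph{classes}.
We require $|X|\le k'$ and $|Q|\le3|S|$.
Let $R=V(G)\setminus(X\cup Q)$.
The guess is \emph{correct} if the following hold.
\begin{itemize}
\item[(i)] Every piece with at least two edges to $S\setminus X$ lies in an open part.
\item[(ii)] No edge joins $Q$ to $R$, and no edge joins two different classes.
\item[(iii)] Every class is a clique.
\item[(iv)] $G[R]$ is a forest.
\end{itemize}

\begin{lemma}\label{lem:guess}
If a guess is correct, then $X$ is a solution.
Conversely, a $\mathsf{yes}$-instance has a correct guess in which at most $K$ pieces have two or more edges to $S\setminus X$.
\end{lemma}
\begin{proof}
The first claim follows from (ii)--(iv).
For the second, let $X$ be a solution and let the classes be the proper cliques of $G-X$.
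Each has at most two vertices in $F$ and at least one in $S$, so $|Q|\le3|S|$.
At most $k+3|S|$ pieces meet $X\cup Q$.

Suppose that $p$ other pieces have two or more edges to $S\setminus X$.
These pieces and edges lie in the forest $G[R]$.
Contracting the pieces gives a forest with at least $2p$ edges on at most $p+|S|$ vertices, so $p\le|S|$.
Altogether we have named at most $k+4|S|\le K$ pieces.
Open the parts that contain them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables encode a guess, with a binary label for each class.
The procedure checks the bounds on $|X|$ and $|Q|$.
We check each of the four conditions with size $\Ot(M)$.

\emph{Condition (i).}
Let $U$ contain two copies of each vertex of $S$.
Regard a piece as containing the first copy of $u$ if it has an edge to $u$, and both copies if it has at least two such edges.
Each piece then has at most $\sigma$ points, and there are at most $K^2$ incidences.
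Pieces without points are ignored.
Let $Y$ consist of both copies of every vertex of $S\setminus X$.
The pieces in (i) are exactly the shared pieces.
We list them by Lemma~\ref{lem:det} or Lemma~\ref{lem:rand}, and check that they lie in open parts.

\emph{Condition (ii).}
For each edge $uv$ of $G[W]$ and both orders of its ends, a binary clause forbids $u\in Q$ together with $v\in R$.
For each $i$, another forbids ``$u\in Q$ and bit $i$ of its label is $0$'' together with ``$v\in Q$ and bit $i$ of its label is $1$''.
The edges incident to open parts are loaded, and the procedure checks them directly.
It remains to exclude edges from $Q\cap W$ to closed parts.
A table stores, for each $v\in W$, its number of edges to pieces.
For $v\in Q\cap W$, the procedure checks that this many edges join $v$ to open parts.

\emph{Condition (iii).}
Let $J$ be the simple graph underlying $G[W]$, placed on the variables ``$v\in Q$''.
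For each double edge of $G[W]$, a binary clause forbids both ends from being in $Q$.
Then $G[Q\cap W]$ is a disjoint union of cliques.
For each class that meets $W$, we also guess a spanning tree of its vertices in $W$.
These trees have at most $3|S|$ edges in total.
We confirm those edges by Lemma~\ref{lem:lookup}, with $E(G)$ packed into $O(M)$ records of $O(\sigma)$ words.
Each class thus meets $W$ in a connected set, and hence in a clique.
Every vertex of $Q\setminus W$ has all its edges loaded.
The procedure checks that it has exactly one edge to each other vertex of its class.

\emph{Condition (iv).}
Define a fixed graph $G^\circ$ with $O(M)$ nodes.
Start from $G[W]$ and add a node for each part.
Join this node by one edge to each neighbor of the part in $A$, and give it a copy of every edge from the part to $S$.
The on nodes are the vertices of $W\cap R$ and the closed parts that have a neighbor in $A\cap R$.
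Let $G^*$ consist of the graph induced by the on nodes, together with the vertices of $R$ in open parts and their edges within $R$.

We claim that, given (i) and (ii), $G[R]$ is a forest if and only if $G^*$ is.
A piece of a closed part that is not on is a tree with at most one edge to the rest of $G[R]$, so we may remove it.
A closed inner piece that is on is a tree, and we contract it to its node.
Every other on part has a unique neighbor $a\in A$ and forms a tree with $a$.
Contract this tree into $a$ in $G[R]$, and contract the edge between the part and $a$ in $G^*$, keeping parallel edges.
The two graphs are now equal, and none of these operations affects acyclicity.
This proves the claim.

Apply Lemma~\ref{lem:forest} to $G^\circ$.
From its output and the open parts, the procedure builds a supergraph of $G^*$ with $O(M)$ vertices and edges, and checks that it is a forest.
This check implies (iv).
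For a correct guess, the on nodes induce a forest, so the supergraph can be made equal to $G^*$ and the check succeeds.

Thus, if the verifier is satisfiable, there is a correct guess and $(G,k')$ is a $\mathsf{yes}$-instance.
Conversely, for a $\mathsf{yes}$-instance, fix the guess of Lemma~\ref{lem:guess} before any random choice is made.
Its set $Y$ is sparse, and the verifier is satisfiable whenever the lister handles $Y$.
This always happens in part~(a), and happens with probability at least $9/10$ in part~(b).

All tables and clauses are constructed in polynomial time.
Lemma~\ref{lem:back} now gives a simple graph with $\Ot(M)$ vertices, where $M=K^{5/3}$ in part~(a) and $M=K^{28/17}$ in part~(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fvs}]
Start from a kernel for \FVS{} with $O(k^2)$ vertices and edges and budget at most $k$~\cite{Iwata}.
Compute a $2$-approximate solution $S$~\cite{BBF}, and answer $\mathsf{no}$ if $|S|>2k$.
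Build the verifier above with $Q=\emptyset$ and without the graph $J$.
A correct guess now gives a feedback vertex set, and the proof of Lemma~\ref{lem:guess} turns a feedback vertex set into a correct guess with $Q=\emptyset$.
The last statement of Lemma~\ref{lem:back} completes the proof.
\end{proof}

\end{document}
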